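\documentclass[aps,prb,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Interfacial slip and the stability of square nanostructures on growing films.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupling between atomic coverage and film bending has been predicted to favor square nanostructures on a growing film. The stability of these squares is determined here near threshold, on an unbounded substrate and for perturbations of arbitrary wavevector. The in-plane displacement of the film is retained, and the interface may have any shear stiffness, from free sliding to rigid anchoring. It is proved that three explicit inequalities decide stability. One of them describes an instability in which the two sets of stripes that form the squares separate into diagonal bands. It confines squares to a distance from threshold proportional to the shear stiffness of the interface. On a freely sliding film, small squares are never stable, however strong the elastic nonlinearity. The same is true of the checkerboard wrinkles of a compressed film on a shear-free substrate, which are usually regarded as optimal just above the buckling threshold.
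\end{abstract}
\maketitle

\section{Introduction.}
A layer which grows by adsorption need not remain uniform. Attraction between adatoms drives phase separation, exchanges with the vapor arrest coarsening, and a periodic distribution of coverage may result. Reaction-diffusion models of this process produce stripes and hexagonal arrays of dots \cite{W02,Clerc}. In Ref.~\cite{W13}, Walgraef coupled such a model to the bending of the film. He found that the coupling is destabilizing, and that it generates a cubic nonlinearity of the type which favors squares in long-wave convection \cite{PS}. He concluded that squares should be selected when this nonlinearity dominates. No stability condition was derived for them, and the membrane stress was computed without in-plane displacement.

Two lines of work bear on this conclusion. In the theory of pattern formation, Hoyle obtained the zigzag and rectangular Eckhaus instabilities of squares from local amplitude equations \cite{Hoyle}. The competition of squares with hexagons and with modes of other lattices has also been studied \cite{Kubstrup,SS}, and Mielke developed a rigorous analysis of all Bloch perturbations for stripes \cite{Mielke}. In the mechanics of wrinkling, the in-plane displacement is retained and the interface is usually taken to be shear-free. Comparisons between prescribed patterns then single out the square checkerboard just above threshold, and the herringbone at larger loads \cite{CH,AB1,AB2,Cai}. This picture is still in use \cite{Zhou}. It does not say whether squares resist modulations on scales much larger than their cell, for which elasticity acts as a long-range interaction.

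The present paper gives the stability domain of squares near threshold, for the nonvariational model of Ref.~\cite{W13} completed by an interface of arbitrary shear stiffness. The conditions are necessary and sufficient, apart from asymptotically thin layers around the boundaries of the domain. For rigid anchoring they make the prediction of Ref.~\cite{W13} quantitative. For finite stiffness they contain a further instability, which removes the whole domain when the film slides freely. Two known ideas lie behind it. Orthogonal wrinkles have compatible mean strains across a diagonal, which is the basis of herringbone constructions \cite{CH,KN}. A periodic elastic state may also fail through long waves while it remains stable in its own cell \cite{GMT}. The instability of squares at onset, its threshold and its wavelength do not seem to have been obtained before.

Section \ref{model} introduces the model, and section \ref{linear} locates the instability of the uniform layer. The stability criterion for squares is stated in section \ref{squares} and proved in section \ref{proof}. Section \ref{discussion} applies it to anchored, sliding and buckled films, and section \ref{conclusions} concludes.

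\section{The Dynamics of a Deposited Layer with Interfacial Slip.}\label{model}
Let $c_0(1+\varphi)$ be the coverage of the top layer, with $0<c_0<1$, and let $\xi$ be the bending coordinate. In the scaled variables of Ref.~\cite{W13},
\begin{eqnarray}
\partial_t\varphi&=&-\varphi-\varphi^2+\nabla^2\big[f(\varphi)-\varphi-l^2\nabla^2\varphi+\nabla^2\xi\big],\label{cov}\\
\Lambda^{-1}\partial_t^2\xi&=&-(\nabla^4-\sigma_m\nabla^2+Q)\xi+\chi\nabla\cdot(\sigma\nabla\xi)+u\varphi .\label{plate}
\end{eqnarray}
Here $l>0$ measures the range of atomic interactions, $u>0$ is the coverage-bending coupling, $\sigma_m$ is the misfit stress and $Q>0$ is the normal adhesion stiffness. The elastic nonlinearity, of strength $\chi>0$, is kept in divergence form. The entropic part of the chemical potential is
\begin{equation}
f=\mu(1-c_0)\ln\frac{1+\varphi}{1-c_0(1+\varphi)}=f_0+\mu\varphi+f_2\varphi^2+f_3\varphi^3+\dots,
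\end{equation}
where $\mu$ is proportional to the temperature, and
\begin{equation}
f_2=\frac{\mu(2c_0-1)}{2(1-c_0)},\qquad f_3=\frac{\mu(1-3c_0+3c_0^2)}{3(1-c_0)^2}>0 .
\end{equation}

The membrane stress $\sigma$ depends on the in-plane displacement $U$, which is resisted by the interface:
\begin{equation}\label{membrane}
\sigma=\mathsf C({\rm sym}\nabla U+M),\qquad M=\tfrac12\nabla\xi\otimes\nabla\xi,\qquad \nabla\cdot\sigma=SU .
\end{equation}
Here $\mathsf Ce=(1-\nu)e+\nu({\rm tr}\,e)I$, and the Poisson ratio satisfies $0\le\nu\le1/2$. The substrate fixes the mean strain, so that $U$ is bounded. For a film of thickness $h$ and modulus $E$, with normal and tangential bond stiffnesses $\kappa_n$ and $\kappa_t$, and with $L_0$ as unit of length,
\begin{equation}\label{Sphys}
S=\frac{(1-\nu^2)\kappa_tL_0^2}{Eh}=\frac{\kappa_t}{\kappa_n}\,\frac{h^2}{12L_0^2}\,Q .
\end{equation}
All values $0\le S\le\infty$ are allowed. For $S=\infty$ one has $U=0$, and $\nabla\cdot(\sigma\nabla\xi)=\frac12\nabla\cdot(|\nabla\xi|^2\nabla\xi)$ is the Proctor-Sivashinsky term invoked in Ref.~\cite{W13}. For $S=0$ one has the usual F\"oppl-von K\'arm\'an membrane.

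The displacement can be eliminated mode by mode. At wavevector $p$, eq.~(\ref{membrane}) gives $\sigma_p=\mathsf C_pM_p$, where $\mathsf C_p$ is the real symmetric operator with quadratic form
\begin{equation}\label{Wmin}
W_p(M)=\min_U\big\{\bar e:\mathsf Ce+S|U|^2\big\},\qquad e=M+i\,{\rm sym}(p\otimes U).
\end{equation}
Let the indices $n$ and $t$ denote components along and across $p$. Then
\[
\bar e:\mathsf Ce=(1-\nu^2)|e_{tt}|^2+|e_{nn}+\nu e_{tt}|^2+2(1-\nu)|e_{nt}|^2,
\]
and separate minimization over $U_n$ and $U_t$ yields
\begin{eqnarray}\label{W}
&&W_p(M)=(1-\nu^2)|M_{tt}|^2+r_L|M_{nn}+\nu M_{tt}|^2+2(1-\nu)r_T|M_{nt}|^2,\\
&&r_L(|p|)=\frac{S}{S+|p|^2},\qquad r_T(|p|)=\frac{S}{S+(1-\nu)|p|^2/2}.\nonumber
\end{eqnarray}
At $p=0$, $\mathsf C_0=\mathsf C$. The operator $\mathsf C_p$ is even in $p$ and bounded uniformly in $p$ and $S$. Away from $p=0$ its derivatives are also bounded uniformly in $S$. Near $p=0$ it varies on the scale $\sqrt S$, and it is discontinuous if $S=0$.

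\section{Instability of the uniform layer.}\label{linear}
As in the analysis of pattern selection in Ref.~\cite{W13}, the film is assumed not to buckle by itself, so that $B(q)=q^4+\sigma_mq^2+Q>0$ for all $q$. The displacement $U$ does not enter the linear problem. The growth rates $\lambda$ at wavenumber $q>0$ satisfy
\[
[\lambda+1+(\mu-1)q^2+l^2q^4]\,[\lambda^2/\Lambda+B(q)]=uq^4 .
\]
By the Routh-Hurwitz conditions, all three roots are damped if and only if $\omega(q)<0$, where
\begin{equation}\label{omega}
\omega(q)=q^2[\mu_*(q)-\mu],\qquad \mu_*(q)=1-q^{-2}-l^2q^2+q^2\gamma(q),\qquad \gamma=u/B .
\end{equation}
The threshold is therefore $\mu_c=\max\mu_*$, whatever the value of $\Lambda$. It exceeds the value $1-2l$ of the undeformable layer.

We assume that $\mu_c>0$, and that the maximum is attained at a single wavenumber $q_c$, with $\mu_*''(q_c)<0$. Defining
\begin{equation}
\varepsilon=q_c^2(\mu_c-\mu),\qquad D=-\tfrac12q_c^2\mu_*''(q_c),
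\end{equation}
one has $\omega(q)=\varepsilon q^2/q_c^2-D(q-q_c)^2[1+O(q-q_c)]$. From now on we take the limit $\Lambda=\infty$, which is the one used for pattern selection in Ref.~\cite{W13}. Then $\omega(q)$ is the linear growth rate.

\section{Square nanostructures and their stability domain.}\label{squares}
\subsection{Mode couplings}
For $\varphi$ small in the periodic Sobolev space $H^4$, the implicit function theorem solves eq.~(\ref{plate}) for $\xi\in H^4$, analytically in $\varphi$ and uniformly in $S$. Equation (\ref{cov}) becomes
\begin{equation}\label{reduced}
\partial_t\varphi=\omega(|\nabla|)\varphi-v(|\nabla|)\varphi^2+F_3(\varphi)+O(\varphi^4),\qquad v(q)=1+f_2q^2,
\end{equation}
where $F_3=f_3\nabla^2\varphi^3+\chi\nabla^4B^{-1}\nabla\cdot(\sigma\nabla\xi)$ is evaluated at $\xi=\gamma(|\nabla|)\varphi$. The constant term in $v(q)$ comes from the adsorption kinetics, and is absent from the order parameter equation of Ref.~\cite{W13}. We write $v$ for $v(q_c)$.

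Consider $\xi=\xi_1e^{ik_1\cdot x}+\xi_2e^{ik_2\cdot x}+{\rm c.c.}$, where $k_1$ and $k_2$ have length $q_c$ and make an angle $\theta$. The Fourier components of $M$ are
\[
M_0=\sum_j|\xi_j|^2k_j\otimes k_j,\qquad M_{2k_j}=-\tfrac12\xi_j^2k_j\otimes k_j,\qquad M_{k_1+k_2}=-\xi_1\xi_2\,{\rm sym}(k_1\otimes k_2),
\]
together with $M_{k_1-k_2}=\xi_1\bar\xi_2\,{\rm sym}(k_1\otimes k_2)$ and their conjugates. The term $-\nabla\cdot(\sigma\nabla\xi)$ is the gradient of the energy $\frac12\sum_pW_p(M_p)$. Using (\ref{W}), one finds that for coverage amplitudes $A_1$ and $A_2$ the component of $F_3$ on $e^{ik_1\cdot x}$ is $-[G_0|A_1|^2+G(\theta)|A_2|^2]A_1$, with
\begin{eqnarray}
G_0&=&w_c+w_e(1+r_2/2),\qquad G(\theta)=2w_c+w_e[\nu+(1-\nu)\cos^2\theta+J(\theta)],\label{G}\\
J(\theta)&=&\tfrac12(1-\nu^2)(1+\cos^2\theta)+\tfrac14\sum_\pm r_L\big(q_c\sqrt{2\pm2\cos\theta}\big)\,[1-\nu\pm(1+\nu)\cos\theta]^2 .\label{J}
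\end{eqnarray}
Here $r_2=r_L(2q_c)$, and
\begin{equation}
w_c=3q_c^2f_3,\qquad w_e=\chi q_c^8\gamma(q_c)^4/u
\end{equation}
measure the coverage and elastic nonlinearities at threshold. The terms $\nu+(1-\nu)\cos^2\theta$ come from $M_0$, and $J$ comes from $M_{k_1\pm k_2}$. We set $G_\perp=G(90^\circ)$ and $J_\perp=J(90^\circ)$.

Every factor $r_L$ in (\ref{J}) is at least $r_2$. The sums over $\pm$ for $\theta$ and $90^\circ-\theta$ thus contribute together at least $r_2[\frac32(1+\nu^2)-\nu]\ge r_2$. It follows that
\begin{equation}\label{oblique}
G(\theta)+G(90^\circ-\theta)-2G_0\ge2w_c+\tfrac12w_e(1-\nu)(1+3\nu)>0 .
\end{equation}

\subsection{The stability criterion}
Let $k=q_c+\zeta$. Among $2\pi/k$-periodic functions with the symmetry of the square, the only neutral mode at $\mu=\mu_*(k)$ is $\cos kx_1+\cos kx_2$, and $\partial_\mu\omega(k)\ne0$. Lyapunov-Schmidt reduction therefore gives, for all small $A>0$ and $\zeta$, a value of $\mu$ and a steady square pattern
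\begin{equation}
\varphi_0=\varphi_1+O(A^2),\qquad \varphi_1=2A(\cos kx_1+\cos kx_2),
\end{equation}
where $A$ is the exact Fourier coefficient of $e^{ikx_1}$. The harmonics act back on this mode through the factor $v(k)$, so that
\begin{equation}\label{branch}
\omega(k)=(G_0+G_\perp)A^2+O\big(A^2(|v|+|\zeta|+A)\big),\qquad \varepsilon=\omega(k)+D\zeta^2+o(A^2+\zeta^2).
\end{equation}

Let $L_K$ be the linearization of (\ref{reduced}) about $\varphi_0$, acting on Bloch waves $\sum_{n\in\mathbb Z^2}\psi_ne^{i(K+kn)\cdot x}$ with $|K_j|\le k/2$. Define
\begin{equation}
y=\frac{D\zeta^2}{A^2},\qquad \eta^2=\frac{DS}{2w_eA^2},
\end{equation}
and, with $x_+=\max(x,0)$,
\begin{eqnarray}
{\cal D}&=&G_0-G_\perp-2y-w_e\frac{(1-\nu-\eta)_+^2}{1-\nu},\label{Dcrit}\\
{\cal H}&=&G(30^\circ)+G(60^\circ)-G_0-G_\perp-y-\frac{2|v|}{A}-\frac{4}{Dq_c^2}.\label{Hcrit}
\end{eqnarray}

The main result is the following. \emph{Fix $l,u,\sigma_m,Q,\chi,\nu$ as above, and let $c_0$ range over a compact subset of $(0,1)$. For every $\delta>0$ there are $A_0>0$ and $\zeta_0>0$ such that, for all $S\in[0,\infty]$, $0<A<A_0$ and $|\zeta|<A_0$:}
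\begin{itemize}
\item[(a)] \emph{If ${\cal D}>\delta$, ${\cal H}>\delta$ and $\zeta>\zeta_0A^2$, then all eigenvalues of all the $L_K$ have negative real part, except for the double zero eigenvalue at $K=0$ due to translations.}
\item[(b)] \emph{If ${\cal D}<-\delta$, or ${\cal H}<-\delta$, or $\zeta<-\zeta_0A^2$, then $L_K$ has an eigenvalue with positive real part for an open set of $K$.}
\end{itemize}

The condition on $\zeta$ is the zigzag condition, and the first three terms of $\cal D$ give the rectangular Eckhaus condition, both found formally in Ref.~\cite{Hoyle}. The condition on $\cal H$ excludes hexagonal perturbations. Its last term comes from the wavenumber dependence of $v(q)$, as do the quadratic gradient terms known for hexagons \cite{KNP}. The last term of $\cal D$ is the effect of slip.

In a periodic box made of whole cells, eq.~(\ref{reduced}) is semilinear parabolic. By the principle of linearized stability \cite{Henry}, (a) implies nonlinear asymptotic stability up to translations in every such box, and (b) implies nonlinear instability in all large ones.

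\section{Derivation of the criterion.}\label{proof}
It suffices to consider a sequence of patterns with $A\to0$ and $\zeta\to0$, and to prove the assertion along a subsequence. Where the condition on $\zeta$ is used, we may suppose that $|\zeta|/A^2\to\infty$. The parameters $S$, $c_0$ and $K$ may vary along the sequence. The letter $c$ denotes positive constants. In case (a), $y$ and $|v|/A$ are bounded, so that
\begin{equation}\label{eps}
v\to0,\qquad \zeta=O(A),\qquad \varepsilon=(G_0+G_\perp+y)A^2+o(A^2).
\end{equation}

\subsection{Reduction to the critical modes}
Write $L_K=L^0+V$, where $L^0$ is diagonal with entries $\omega(|p|)$, $p=K+kn$, and
\[
V\psi=-2v(|\nabla|)(\varphi_0\psi)+F_3'(\varphi_1)\psi+O(A^3)\psi .
\]
As operators from $H^2$ to $L^2$, the first two terms are $O(A)$ and $O(A^2)$, uniformly in $K$ and $S$. Since $L^0$ is self-adjoint, of fourth order, and bounded above by $o(1)$, any eigenvalue with ${\rm Re}\,\lambda\ge0$ tends to zero.

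Suppose that $K\to K_0$. Let $P$ project on the critical modes, those with $|K_0+q_cn|=q_c$, and let $P'=1-P$. In a fixed disc around $\lambda=0$, the operator $P'(L_K-\lambda)P'$ has a uniformly bounded inverse. The eigenvalues in this disc are the zeros of $\det[{\cal M}(\lambda)-\lambda]$, where
\[
{\cal M}(\lambda)=PL_KP-PVP'\,[P'(L_K-\lambda)P']^{-1}P'VP .
\]
If $P=0$ there are none. The quadratic part of $PV$ carries the factor $v(|p|)$, with $|p|\to q_c$. Hence, if $v\to0$,
\begin{equation}\label{Mred}
{\cal M}(\lambda)=P\big[L^0-2v(|\nabla|)\varphi_1+F_3'(\varphi_1)\big]P+o(A^2)
\end{equation}
uniformly in the disc. For arbitrary $v$ the remainder is $O(A^2)$, and ${\cal M}(\lambda)={\cal M}(0)+O(A^2|\lambda|)$.

Two points of the critical circle can differ by $q_cn$ only if $|n|=1$, $\sqrt2$ or $2$. In the last two cases they belong to the lattice, so that $K_0=0$. Since $\mathbb Z^2$ contains no equilateral triangle, there are only three possibilities: a single mode, a pair near $q_c(\pm\frac12,\frac{\sqrt3}2)$ or its image under a symmetry of the square, and the four modes $K\pm ke_j$ with $K\to0$.

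\subsection{Single modes and hexagonal pairs}
Assume the hypotheses of (a). For a single mode at an angle $\theta$ to $e_1$, eq.~(\ref{Mred}) reads
\[
{\cal M}=\omega(|p|)-A^2[G(\theta)+G(90^\circ-\theta)]+o(A^2).
\]
Since $\omega(|p|)\le\varepsilon|p|^2/q_c^2$, eqs.~(\ref{oblique}) and (\ref{eps}) give
\[
{\rm Re}\,{\cal M}\le A^2[y-(G_0-G_\perp)+o(1)]\le-\delta A^2/2 .
\]
Such a mode is damped.

For a pair, let $\rho_i=|p_i|-q_c$, $i=1,2$. Then $v(|p_i|)=v-2\rho_i/q_c+o(\rho_i)$. The operator $F_3'(\varphi_1)$ does not couple the two modes, because it changes $n_1+n_2$ by an even integer. Up to $o(A^2+\rho_i^2)$, the diagonal and off-diagonal entries of row $i$ are
\begin{equation}\label{pair}
\varepsilon-D\rho_i^2-A^2[G(30^\circ)+G(60^\circ)]\qquad{\rm and}\qquad-2A(v-2\rho_i/q_c).
\end{equation}
The maximum of $-D\rho^2+4A|\rho|/q_c$ is $4A^2/(Dq_c^2)$. The first entry plus the modulus of the second is therefore at most $-A^2[{\cal H}-o(1)]$. By Gershgorin's theorem, the pair is damped.

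\subsection{Long-wave modulations}
Let $K\to0$, and assume (\ref{eps}). Denote by $z_j^\pm$ the amplitudes of the modes $K\pm ke_j$. The combinations $a_j=z_j^++z_j^-$ and $b_j=z_j^+-z_j^-$ modulate the amplitude and the phase of the $j$th set of stripes. Write
\[
-{\cal M}(0)={\rm diag}(d_j^\pm)+{\cal E},\qquad d_j^\pm=\omega(k)-\omega(|K\pm ke_j|).
\]

The only part of $\cal E$ which is not uniformly smooth in $K$ is the operator $\Gamma=\mathsf C_K$ acting on the harmonic $n=0$ of the perturbation of $M$. We regard $\Gamma$ as an independent bounded parameter. The term of first order in $A$ in (\ref{Mred}) vanishes, because no two of the four modes differ by $ke_j$. At fixed $\Gamma$, the matrix $\cal E$ and its first two $K$-derivatives are thus $O(A^2)$. Two exact properties hold for every $\Gamma$:
\begin{itemize}
\item The inversion $x\to-x$ maps $(K,a,b)$ to $(-K,a,-b)$ and leaves $\Gamma$ unchanged. The blocks ${\cal E}_{aa}$ and ${\cal E}_{bb}$ are even in $K$, while ${\cal E}_{ab}$ and ${\cal E}_{ba}$ are odd.
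\item At $K=0$ the translations $\partial_j\varphi_0$ are null vectors, whatever $\Gamma$, because they change $M$ by $\partial_jM$, which has zero mean. They project on the $b$ directions, so ${\cal E}_{bb}=0$ at $K=0$.
\end{itemize}

The block ${\cal E}_{aa}$ follows from (\ref{Mred}) and (\ref{branch}). The harmonic $n=0$ of the perturbation of $M$ is proportional to ${\rm diag}(a_1,a_2)$. The block is therefore obtained from the couplings (\ref{G}) by replacing $W_0$ by $W_K$ in the contribution of $M_0$. Altogether,
\begin{eqnarray}
-\bar z\cdot{\cal M}(0)z&=&{\cal F}+o(A^2)|a|^2+O\big(A^2|K||a||b|+A^2|K|^2|b|^2\big),\label{form}\\
{\cal F}&=&\sum_{j,\pm}d_j^\pm|z_j^\pm|^2+A^2H(a),\nonumber\\
H(a)&=&(w_c+\tfrac12w_er_2)|a|^2+2(2w_c+w_eJ_\perp){\rm Re}(a_1\bar a_2)+w_eW_K({\rm diag}\,a).\nonumber
\end{eqnarray}

The minimization over all modulations rests on the inequality
\begin{equation}\label{key}
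\frac{D}{2w_eA^2}\sum_jK_j^2|a_j|^2+W_K({\rm diag}\,a)\ge m(\eta)|a|^2,\qquad m(\eta)=1-\nu-\frac{(1-\nu-\eta)_+^2}{1-\nu}.
\end{equation}
To prove it, use $\bar e:\mathsf Ce\ge(1-\nu)\sum_j|e_{jj}|^2$ in (\ref{Wmin}), where $e_{jj}=a_j+iK_jU_j$. For each $j$ with $a_j\ne0$, put $|K_jU_j|=s|a_j|$. Then $|e_{jj}|^2\ge(1-s)^2|a_j|^2$, and
\[
\frac{D}{2w_eA^2}K_j^2|a_j|^2+S|U_j|^2\ge2\eta s|a_j|^2 .
\]
The minimum of $(1-\nu)(1-s)^2+2\eta s$ over $s\ge0$ is $m(\eta)$, which proves (\ref{key}). For $S=\infty$ one simply has $U=0$.

The inequality is sharp. Take $a=(1,-1)$ and $K_1=K_2$, with $DK_1^2=2w_eA^2t$. The tensor ${\rm diag}\,a$ is then a pure shear in the frame of $K$. By (\ref{W}), the left side of (\ref{key}) equals $\Phi(t)|a|^2$, with
\begin{equation}\label{Phi}
\Phi(t)=t+\frac{(1-\nu)\eta^2}{\eta^2+(1-\nu)t},\qquad \inf_{t>0}\Phi=m(\eta).
\end{equation}
For $0<\eta<1-\nu$ the infimum is attained at $t=\eta-\eta^2/(1-\nu)$.

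The first two terms of $H$ are at least $[G_0-G_\perp-w_e(1-\nu)]|a|^2$, with equality for $a=(1,-1)$. Consequently
\begin{equation}\label{key2}
\tfrac12D\sum_j(K_j^2-4\zeta^2)|a_j|^2+A^2H(a)\ge A^2{\cal D}|a|^2 ,
\end{equation}
and for the diagonal modulation the left side equals $A^2[{\cal D}+w_e(\Phi-m)]|a|^2$.

\subsection{Stability with respect to long waves}
Assume again the hypotheses of (a), and let $Y=|K|^2/2k$. Then $d_j^\pm=\Psi(Y\pm K_j)$, where $\Psi(s)=\omega(k)-\omega(\sqrt{k^2+2ks})$. One has $\Psi(0)=0$, $\Psi'(0)=2D\zeta(1+o(1))$ and $\Psi''\to2D$ on the relevant range. Hence $\Psi(s)\ge D'(s^2+2\zeta's)$ there, with $D'\to D$ and $\zeta'/\zeta\to1$. Setting
\[
Z=Y^2+2\zeta'Y,\qquad \alpha_j=K_j^2+Z,\qquad \beta_j=2K_j(Y+\zeta'),
\]
we obtain
\begin{equation}\label{grad}
\sum_\pm d_j^\pm|z_j^\pm|^2\ge\tfrac12D'\big[\alpha_j(|a_j|^2+|b_j|^2)-2|\beta_j||a_j||b_j|\big].
\end{equation}

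Suppose first that $Y=o(A)$. Then $|\beta_j|\le2|K_j|(\zeta+o(A))$. Completing the square with the term $K_j^2|b_j|^2$, the bracket in (\ref{grad}) is at least
\[
(K_j^2-4\zeta^2-o(A^2))|a_j|^2+Z|b_j|^2 .
\]
By (\ref{key2}),
\[
{\cal F}\ge c\,(A^2|a|^2+\zeta|K|^2|b|^2).
\]
Since $\zeta/A^2\to\infty$, the errors in (\ref{form}) are $o({\cal F})$.

Suppose next that $Y\ge cA$, so that $|K|\gg A$. The errors in (\ref{form}) are $o(A^2)|z|^2$, and it is enough to show that ${\cal F}\ge cA^2|z|^2$. We may take $|K_2|\ge|K_1|$. Then $d_2^\pm\gg A^2$, and these terms absorb all terms of $A^2H$ which involve $a_2$, at a cost $o(A^2)|a_1|^2$. If $|K_1/K_2|$ stays away from zero, then also $d_1^\pm\gg A^2$ and the bound follows.

If instead $K_1/K_2\to0$, eq.~(\ref{W}) gives $W_K(e_1\otimes e_1)\ge1-\nu^2-o(1)$. Therefore
\[
H(a_1,0)\ge(G_0-G_\perp)|a_1|^2\ge(2y+\delta)|a_1|^2 .
\]
Furthermore,
\[
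\alpha_1(\alpha_1+4\zeta'^2)-\beta_1^2=(K_1^2-Z)^2+4\zeta'^2Z\ge0 .
\]
With $\tau=\delta A^2/D$, the bracket in (\ref{grad}) for $j=1$ is thus at least
\[
-(4\zeta'^2+\tau)|a_1|^2+\frac{\alpha_1\tau}{\alpha_1+4\zeta'^2+\tau}|b_1|^2 .
\]
The first term lowers $\cal F$ by $(2y+\delta/2+o(1))A^2|a_1|^2$. The second is at least $cA^2|b_1|^2$, because $\alpha_1\ge Y^2\ge cA^2$. This proves the bound.

Now let ${\cal M}(\lambda)z=\lambda z$, with $z\ne0$ and ${\rm Re}\,\lambda\ge0$. In both cases,
\[
\lambda\,[1+O(A^2)]\,|z|^2=-{\cal F}\,[1+o(1)],
\]
where the two corrections may be complex. This is impossible if ${\cal F}>0$. Hence $K=0$, $a=0$ and $\lambda=0$. At $K=0$ the matrix $\cal M$ is block diagonal, its $a$ block is invertible, and its $b$ block is $O(A^2\lambda)$. The zero eigenvalue is therefore exactly double, and (a) is proved.

\subsection{Unstable modes}
We use the following observation. Suppose that ${\cal M}(\lambda)$ differs from a fixed Hermitian matrix by at most $\rho$ in norm. Suppose also that the largest eigenvalue $\lambda_1$ of this matrix is positive, with $\rho\ll\lambda_1\to0$. Surround its eigenvalues by discs of radius $2\rho$, and take the connected component which contains $\lambda_1$. It lies in ${\rm Re}\,\lambda>0$. The determinant does not vanish on its boundary while the difference is switched on, so the component contains an eigenvalue of $L_K$.

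If $y+|v|/A\to\infty$, place a hexagonal pair exactly on the critical circle. Up to $O(A^2)$, $\cal M$ has diagonal entries $\varepsilon$ and off-diagonal entries $-2Av$. Its eigenvalue $\varepsilon+2A|v|$ is much larger than $A^2$, so the pattern is unstable. We may therefore assume (\ref{eps}), and three cases remain.
\begin{itemize}
\item ${\cal H}<-\delta$. Choose $\rho_1=\rho_2$, of modulus $2A/(Dq_c)$ and of sign opposite to $v$. The matrix (\ref{pair}) is symmetric and has the eigenvalue $-A^2{\cal H}+o(A^2)$.
\item ${\cal D}<-\delta$. Along a subsequence, $\eta$ converges in $[0,\infty]$. Fix $t>0$ such that eventually $w_e(\Phi(t)-m)<\delta/2$, and take the diagonal $K$ of eq.~(\ref{Phi}). Then $d_j^\pm=D(K_1^2\pm2\zeta K_1)+o(A^2)$, and $\cal M$ is Hermitian up to $o(A^2)$. For the bounded vector $a=(1,-1)$, $b=-2\zeta a/K_1$, the form $\cal F$ equals the left side of (\ref{key2}) up to $o(A^2)$. It is less than $-\delta A^2|a|^2/3$, so that $\lambda_1\ge cA^2$.
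\item $\zeta/A^2\to-\infty$. Take $K=(0,K_2)$ with $k^2+K_2^2=q_c^2$, so that $K_2^2=O(|\zeta|)$. The reflection $x_1\to-x_1$ decouples $b_1$. By (\ref{form}), the corresponding entry of ${\cal M}(0)$ is $\varepsilon-\omega(k)+O(A^2|\zeta|)=D\zeta^2(1+o(1))$. Its dependence on $\lambda$ is $O(A^2\lambda)$, so there is an eigenvalue $D\zeta^2(1+o(1))$.
\end{itemize}
In every case $K\ne0$, where $L_K$ depends continuously on $K$. This proves (b).

\subsection{Other cellular patterns}
The effect of slip is not peculiar to squares. Consider steady patterns of size $O(A)$ in $H^4$, on lattices which converge to a fixed one. Suppose that its critical wavevectors are $\pm k_1,\dots,\pm k_N$, with $N\ge2$, and that no three of them add up to zero. Suppose also that $v\to0$, $\varepsilon=O(A^2)$, and that two amplitudes satisfy $|A_1|,|A_2|\ge cA$. \emph{If $S=o(A^2)$, these patterns are unstable for small $A$.}

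Indeed, four vectors of equal length with zero sum are pairwise opposite, so the only cubic couplings are those of eq.~(\ref{G}). For $K=O(A)$, eq.~(\ref{Mred}) again gives a Hermitian matrix up to $o(A^2)$. Take
\[
z_j^+=t_jA_j,\qquad z_j^-=t_j\bar A_j,\qquad t_1=\frac{A}{2|A_1|^2},\qquad t_2=-\frac{A}{2|A_2|^2},
\]
with all other components zero. This changes $|A_1|^2$ and $|A_2|^2$ by opposite amounts. Let $\hat k_1$ and $\hat k_2$ be the unit wavevectors and $\theta$ their angle. The steady equations and $d_j^++d_j^-=O(|K|^2)$ give
\[
-\bar z\cdot{\cal M}z=O(|K|^2)+A^2\big[-2w_c+w_er_2-2w_eJ(\theta)+w_eW_K(\hat k_1\otimes\hat k_1-\hat k_2\otimes\hat k_2)+o(1)\big].
\]
For $K$ along $\hat k_1+\hat k_2$, the argument of $W_K$ is a pure shear in the frame of $K$. For $|K|=c'A$ with $c'$ fixed, both $W_K$ and $r_2$ then tend to zero. Since $2J\ge1-\nu^2$, the form is less than $-cA^2$ if $c'$ is small, and the observation of the preceding subsection applies.

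\section{Discussion.}\label{discussion}
The condition ${\cal H}>0$ requires $|v|=O(A)$. The quadratic coefficient vanishes at
\begin{equation}
c_0=\frac{\mu_cq_c^2-2}{2\mu_cq_c^2-2},
\end{equation}
provided that $\mu_cq_c^2>2$. Stable squares of small amplitude are confined to the vicinity of this coverage, which lies below the value $1/2$ of Ref.~\cite{W13}. Their fate there depends on the interface.

\emph{Anchored films.} For $S=\infty$, one has $G_0=w_c+\frac32w_e$ and $G(\theta)=2w_c+w_e(1+2\cos^2\theta)$. Apart from the zigzag condition, the criterion reads
\begin{equation}
w_e>2w_c+4y,\qquad w_c+\tfrac32w_e>y+\frac{2|v|}{A}+\frac4{Dq_c^2}.
\end{equation}
This is the precise sense in which elasticity must dominate in the model of Ref.~\cite{W13}.

\emph{Freely sliding films.} For $S=0$,
\begin{equation}
{\cal D}=-\tfrac12w_e(1-\nu^2)-w_c-2y<0 .
\end{equation}
Small squares are unstable for all parameter values, although they resist perturbations of their own periodicity when $v$ is small and $w_e(1-\nu)^2>2w_c$. Squares are favored over stripes because they relieve the mean stress in both directions, but they pay the stretching energy $J_\perp$ associated with Gaussian curvature. Alternating diagonal bands of the two orientations relieve the same mean stress while reducing this cost. Only the shear stiffness of the interface opposes the slip that they require.

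\emph{Weakly anchored films.} For small $S$, and to leading order, ${\cal D}>0$ at $y=0$ is equivalent to $w_e(1-\nu)^2>2w_c$ together with
\begin{equation}
\eta>\eta_*=1-\nu-\sqrt{(1-\nu)\big[\tfrac12(1-\nu)^2-w_c/w_e\big]} .
\end{equation}
Squares thus lose stability at
\begin{equation}\label{window}
\varepsilon_*=\frac{DS}{2\eta_*^2}\Big[\frac{(1+\nu)(3-\nu)}2+\frac{3w_c}{w_e}\Big],
\end{equation}
and, by (\ref{Phi}), the critical modulation is diagonal, with
\begin{equation}\label{Kstar}
|K_*|^2=2S\Big(\frac1{\eta_*}-\frac1{1-\nu}\Big).
\end{equation}
Detuning cannot postpone this instability. For $y>0$, $w_c$ is replaced by $w_c+2y$ in $\eta_*$, and the threshold is proportional to $(G_0+G_\perp+y)/\eta_*^2$. It decreases with $y$, because $\partial_y\ln\eta_*^2\ge8/w_e>1/(G_0+G_\perp)$. The condition ${\cal H}>0$ bounds the amplitude from below by a multiple of $|v|$. A window of stable squares therefore exists only if $|v|=O(\sqrt S)$.

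\emph{Buckled films.} The proof also applies to the purely mechanical gradient flow $\partial_t\xi=-B(|\nabla|)\xi+\chi\nabla\cdot(\sigma\nabla\xi)$, with $\sigma_m$ as control parameter. One sets $w_c=0$ and $w_e=\chi q_c^4$, and drops the last two terms of $\cal H$, since there is no quadratic nonlinearity. The pattern and its unstable diagonal mode then involve only harmonics of $\xi$ with $n_1+n_2$ odd. The value of $B$ near $q=0$ plays no role in this instability, which persists if $Q$ is replaced by the stiffness of an elastic half-space, proportional to $q$. On a shear-free substrate of either kind, the checkerboard is therefore a saddle point of the energy in large cells, at every sufficiently small overstress. The rankings of Refs.~\cite{AB1,Cai} concern prescribed families of patterns and do not imply stability on an extended film.

The window (\ref{window}) is narrow for ordinary interfaces, because $S$ carries the factor $h^2$ in eq.~(\ref{Sphys}). For $\nu=1/3$ and $w_c\ll w_e$,
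\[
\eta_*\simeq0.282,\qquad \varepsilon_*\simeq11.2\,DS,\qquad |K_*|\simeq2.02\sqrt S .
\]
Take a wavelength of $100h$, as quoted for the buckling of Al films in Ref.~\cite{W13}, with $Q=q_c^4$ and $\kappa_t=\kappa_n$. Then $S/q_c^2\simeq3.3\times10^{-4}$. In the mechanical problem, $D=4q_c^2$, and the relative overstress is $\varepsilon/2q_c^4$. Squares become unstable at an overstress of about $0.7\%$, to bands whose period is about 27 wavelengths.

\section{Conclusions.}\label{conclusions}
The stability of square nanostructures on a growing film has been reduced, near threshold, to three explicit inequalities. They cover perturbations of every wavevector and hold uniformly in the shear stiffness of the interface. The proof does not require a potential for the dynamics.

A dominant elastic nonlinearity stabilizes squares on a rigidly anchored film, close to the coverage at which the quadratic coupling vanishes. When the film can slip, it does so only up to the distance (\ref{window}) from threshold. Beyond this distance the two sets of stripes begin to separate into diagonal bands, whose wavenumber (\ref{Kstar}) is set by the interface. On a freely sliding film, small squares are never stable.

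These results are asymptotic in the amplitude and assume a quasistatic film. The unstable mode has the geometry of an incipient herringbone, but the state into which it develops has not been determined here.

\end{document}
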